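\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\as}[1]{\langle #1\rangle}

\begin{document}

\title{Concentric diffraction limited optics for the manipulation of single atoms over a field of several millimeters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present the theory of an objective for optical tweezers made of three concentric spherical shells of one material, one shell being mirror coated. When the radii are successive powers of the refractive index $n$, the objective is exactly stigmatic over a spherical field, at any aperture, with magnification $n^4$. We prove that no exactly stigmatic concentric system with one mirror and indices between $1$ and $n$ has a larger magnification or a larger relative working distance. We then obtain in closed form a version for collimated beams and bound its aberrations to all orders. It is diffraction limited from 700 to 1550~nm over a curved field of $\pm3$~mm at $\mathrm{N.A.}=0.7$, or $\pm1$~mm at $\mathrm{N.A.}=0.9$. The first field contains 18 times more resolution cells than that of the best tweezer objective known to us. Finally, we show that refocussing each beam gives a plane field of $\pm0.85$~mm at $\mathrm{N.A.}=0.7$, at both 780 and 850~nm. All results are analytical, and the objective has not been built.
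\end{abstract}

\maketitle

\section{Introduction}
Most experiments on arrays of neutral atoms use one objective both to focus the traps and to collect the fluorescence. Its numerical aperture (N.A.) sets the size of a trap and the strength of the signal. The square of the product of N.A. and field diameter sets the number of traps that it can resolve. Sortais \textit{et al.}~\cite{Sortais} showed that one aspheric lens in vacuum, fed with slightly non-collimated beams, is diffraction limited at $\mathrm{N.A.}=0.5$ over $\pm25~\mu$m, from 700 to 880~nm, with a working distance of 5.7~mm.

Custom objectives have since gone much further. In-vacuum objectives now cover $\pm250~\mu$m~\cite{Lim}, and $\mathrm{N.A.}=0.92$ has been reached at a very short working distance~\cite{Robens}. The largest product of aperture and field that we know of in a tweezer experiment is that of Manetsch \textit{et al.}~\cite{Manetsch}, with $\mathrm{N.A.}=0.65$ over a diameter of 1.5~mm. A metasurface has recently produced 18\,225 traps in a 0.6~mm square at $\mathrm{N.A.}=0.58$, but a separate objective is still needed to image the atoms~\cite{Wang}.

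A system of concentric spheres has no preferred axis, and so its aberrations do not grow with the field. This is the principle of the Bouwers camera~\cite{Bouwers}, of several lithographic relays~\cite{Wynne} and of monocentric lenses~\cite{Stamenov}. The focal surface is curved and, when a mirror is used, lies inside the beam. Both features are less troublesome for atoms than for a detector, since atoms settle wherever the light is focussed and cast no appreciable shadow. Spherical mirrors have already been used with single ions and atoms~\cite{Shu,Roy} and in microscopy~\cite{Voigt}. The closest earlier work is that of Shafer, who reported catadioptric designs that are diffraction limited on a curved field at $\mathrm{N.A.}=0.999$~\cite{Shafer2018,Shafer2005}. A large aperture on a curved field is therefore not new in itself~\cite{priority}.

Here we determine how far a concentric objective can reduce the aperture of a beam with no aberration at all. We give a design that attains the optimum, and derive from it a broadband tweezer objective whose performance can be checked by hand.

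Section~\ref{sec:design} states the requirements and gives the design. Section~\ref{sec:limits} proves its optimality. In Section~\ref{sec:wave} we bound the wave front error, including dispersion, and in Section~\ref{sec:atoms} we apply the bounds to atom arrays.

\section{Requirements and design of the objective}\label{sec:design}
We keep the requirements of Ref.~\cite{Sortais}. First, the root-mean-square (rms) wave front error must satisfy $\Delta\le\lambda/14$, the usual criterion for a Strehl ratio of 0.8~\cite{BornWolf}. Second, the working distance must be at least 5~mm. Third, the criterion must hold over a broad spectral range for a fixed position of the atom, only the collimation of the external beam being adjusted for each wavelength. Fourth, the field should be as large as possible.

The objective consists of three spherical shells of index $n$ with a common center $C$ (Table~\ref{tab:radii}). Each is cut along a cone of apex $C$ around the $z$ axis. The atoms are in vacuum at a distance $f$ from $C$, on the side $z>0$. Behind them is the rear shell, whose outer face is a mirror. The two front shells are on the side $z<0$. Light from an atom enters the rear shell, is reflected, crosses the central cavity and leaves through the front shells. The working distance is $(n-1)f$. We take the index of air equal to 1.

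\begin{table}[b]
\caption{Radii of the surfaces in units of $f$. The numbers in the last column are for $n=1.82$.}\label{tab:radii}
\begin{ruledtabular}
\begin{tabular}{lcc}
Surface & Exact & Collimating\\
\hline
Rear shell, inner & $n$ & $n$\\
Rear shell, mirror ($R$) & $n^2$ & $5n/2$\\
First front shell, inner & $1$ & $1$\\
First front shell, outer & $n$ & $n$\\
Second front shell, inner ($r_a$) & $n^2$ & $3.01498$\\
Second front shell, outer ($r_b$) & $n^3$ & $5.05908$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Rays are traced exactly as follows~\cite{BornWolf,Stamenov}. Let $r$ be the distance to $C$, and let the optical radius $\rho$ be $r$ times the local index. A ray stays in a plane through $C$ and conserves $h=\rho\sin i$, where $i$ is its acute angle with the radius. We write
\begin{equation}
\as{\rho}=\arcsin(h/\rho).
\end{equation}
A straight segment on which $\rho$ varies monotonically between $\rho_1$ and $\rho_2>\rho_1$ subtends the angle $\as{\rho_1}-\as{\rho_2}$ at $C$. A segment that contains its point of closest approach to $C$ subtends $\pi-\as{\rho_1}-\as{\rho_2}$. These angles add, because the ray always turns around $C$ in the same sense.

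For later use we put the atom $P$ at a radius $r_P$, and give the shells an index $n'$, which may differ from the design values $f$ and $n$. The polar angle swept from $P$ to infinity is
\begin{align}
\Theta={}&\big[\as{r_P}-\as{nf}\big]+2\big[\as{n'nf}-\as{n'R}\big]\nonumber\\
&+\big[\pi-\as{nf}-\as{f}\big]+\big[\as{n'f}-\as{n'nf}\big]\nonumber\\
&+\big[\as{nf}-\as{r_a}\big]+\big[\as{n'r_a}-\as{n'r_b}\big]+\as{r_b}.\label{eq:theta}
\end{align}
The outgoing line cuts a sphere of radius $L$ at the polar angles $\Theta-\as{L}$ (forward) and $\Theta-\pi+\as{L}$ (backward). Consider an image point on the line $CP$ at the distance $L=1/|\kappa|$ from $C$. We take $\kappa>0$ on the side opposite to $P$, and $\kappa<0$ for a virtual image on the side of $P$. Seen from $C$, the ray misses this point by the angle $D=\Theta-\pi-\arcsin\kappa h$, that is
\begin{align}
D={}&\big[\as{r_P}-\as{f}\big]+\big[\as{n'f}-\as{nf}\big]\nonumber\\
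&+\as{n'nf}-2\as{n'R}-\as{r_a}+\as{n'r_a}\nonumber\\
&+\as{r_b}-\as{n'r_b}-\arcsin\kappa h.\label{eq:D}
\end{align}
The direction of $CP$ does not appear, so Eq.~(\ref{eq:D}) holds at every point of the field.

For $r_P=f$ and $n'=n$ the two brackets vanish identically, by the mechanism that gives a sphere its aplanatic points~\cite{BornWolf}. The remaining terms are exactly those of a Bouwers camera with a mirror of radius $nR$, a shell of radii $r_a$ and $r_b$, and an object at the radius
\begin{equation}
F=n^2f.
\end{equation}
A ray of aperture $h/f$ at the atom has only the aperture $h/F$ in this equivalent camera. We use this reduction in two ways.

For the \emph{exact design} we choose $R=r_a=n^2f$, $r_b=n^3f$ and $\kappa=-1/(n^4f)$. Then
\begin{align}
D={}&\as{n^2f}-2\as{n^3f}-\as{n^2f}+\as{n^3f}\nonumber\\
&+\as{n^3f}-\as{n^4f}+\as{n^4f}=0
\end{align}
for all $h<f$. The sphere of radius $f$ has a perfect virtual image on the sphere of radius $n^4f$. With $n=1.82$ the magnification is $10.97$, and a beam of $\mathrm{N.A.}=0.9$ leaves with $\mathrm{N.A.}=0.082$.

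For the \emph{collimating design} we expand Eq.~(\ref{eq:D}) at $\kappa=0$. Let $m=F/(nR)$, $a=F/r_a$ and $b=F/r_b$. Then
\begin{align}
D_0&=\sum_{k\ \mathrm{odd}}\gamma_kP_k\,(h/F)^k,\label{eq:series}\\
P_k&=1-2m^k-(1-n^{-k})(a^k-b^k),\label{eq:Pk}
\end{align}
where $\gamma_k=1,\frac16,\frac3{40},\frac5{112},\dots$ are the decreasing Taylor coefficients of $\arcsin$. The conditions $P_1=P_3=0$ are solved by $a=c+d/2$ and $b=c-d/2$, with
\begin{equation}
d=\frac{1-2m}{1-n^{-1}},\qquad 3c^2=\frac{1-2m^3}{(1-n^{-3})\,d}-\frac{d^2}{4}.
\end{equation}
We take $n=1.82$ and $m=2/5$. This gives $a=1.098646$, $b=0.654743$ and $P_5=-0.4266$. The focal length is $f$. The leading residual aberration is $n^{10}\simeq400$ times smaller than that of the Bouwers camera with the same $m$, $a$, $b$, used directly at the same focal length and aperture.

\section{Limits of exact stigmatism}\label{sec:limits}
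Consider now any finite set of concentric refracting or reflecting caps, separating homogeneous isotropic media with indices between 1 and $n$. The object is in vacuum at a distance $f>0$ from $C$, the exit medium has index 1, and the pupil contains the radial ray $h=0$. Suppose that the system is exactly stigmatic. We show that its image can be neither real nor at infinity. If it has exactly one reflection, we show in addition that its magnification $M$ and working distance $\ell$ obey
\begin{equation}
M\le n^4,\qquad \ell\le(n-1)f.\label{eq:optimum}
\end{equation}
The exact design attains both bounds. Wynne noted a related impossibility for afocal systems~\cite{Wynne}, and the swept angle is a standard tool for gradient-index instruments~\cite{Tyc}. The proof has three steps.

First, follow the radial ray from the object to infinity, and let $N(\rho)$ be the number of times its optical radius passes through the value $\rho$. The values skipped at an interface are not counted. This is a step function with $N(\infty)=1$, and $N(0^+)$ is twice the number of passages through $C$. If $N$ jumps by $J_j$ at $\rho_j$, the segment rule of Sec.~\ref{sec:design} gives, for small $h$,
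\begin{equation}
\Theta=\frac{\pi}{2}N(0^+)+\sum_jJ_j\as{\rho_j}.
\end{equation}
A combination of the functions $\as{\rho_j}$ with distinct $\rho_j$ is constant in $h$ only if all its coefficients vanish. Indeed, its Taylor coefficients form a Vandermonde system in the $\rho_j^{-2}$.

A collimated output would therefore require $N\equiv1$, which is impossible since $N(0^+)$ is even. An image at the distance $L$ from $C$ requires either $\Theta-\as{L}$ or $\Theta+\as{L}$ to be constant. Hence $N=1$ for $\rho>L$, while for $\rho<L$ we have $N=0$ in the forward case and $N=2$ in the backward case. If the image were real, the last segment of the ray would pass through it. This would give $N\ge1$ just below $L$ in the forward case, and $N\ge2$ just above $L$ in the backward case. Both are contradictions, so the image is virtual.

Second, suppose that there is one mirror, of radius $R$. The ray retraces its path next to the mirror, so $N\ge2$ on some interval and we are in the backward case. The ray then passes through $C$ exactly once. A ray that starts inwards would pass zero or two times. It must therefore travel outwards from $f$ to $R$, return to $C$, and leave on the other side.

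On each segment $d\ln\rho=d\ln r$, so $\int N\,d\ln\rho$ is the total variation of $\ln r$ along the ray. We evaluate both on the part $\delta<r<\Lambda$, with $\delta$ small and $\Lambda$ large. With $n_0$ the index at $C$, this gives
\begin{equation}
\ln\frac Rf+\ln\frac R\delta+\ln\frac\Lambda\delta=2\ln\frac{L}{n_0\delta}+\ln\frac\Lambda L ,
\end{equation}
or $Lf=n_0^2R^2$. Next, any point with $\rho>nR$ has $r>R$ and so belongs to the last outward leg. If $L>nR$ it follows that
\begin{equation}
2\ln\frac{L}{nR}+\ln\frac\Lambda L\le\ln\frac\Lambda R ,
\end{equation}
that is $L\le n^2R$. This also holds if $L\le nR$. Thus $L^2\le n^4R^2\le n^4Lf$, and $M=L/f\le n^4$.

Third, the ray crosses the vacuum gap behind the object twice, which already gives $N=2$ for $f<\rho<f+\ell$. The last leg takes $\rho$ from 0 to infinity and must avoid this interval. It has to jump over it at a single interface, where $\rho$ is multiplied by at most $n$. Hence $f+\ell\le nf$, which completes the proof.

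\section{Wave front of the collimating objective}\label{sec:wave}
By the previous section, a collimating design cannot be perfect. We now bound its error. Let $s$ be the numerical aperture, so that the pupil is $h\le h_m=fs$. Averages are taken uniformly in $v=(h/h_m)^2$ over $[0,1]$. We write $n'=ne^{\epsilon}$ and $r_P=fe^{\eta}$.

We first relate the wave aberration $W$ to $D$. Rotate each ray about $C$ by $-D$, so that it passes exactly through the external conjugate point. Near the atom it then makes the angle $\beta=\alpha-D$ with $CP$, where $\sin\alpha=h/r_P$. Its signed distance from $P$ is $r_P\sin\beta-h$. Up to a constant, $W$ is the optical path from the conjugate point to the foot of the perpendicular dropped from $P$ on the ray. With $S$ the eikonal, $Q$ a point of the ray and $\mathbf t$ its direction, $W=S(Q)+(P-Q)\cdot\mathbf t$. Since $dS=\mathbf t\cdot dQ$, we have $dW=(P-Q)\cdot d\mathbf t=\pm(r_P\sin\beta-h)\,d\beta$. Integration by parts gives
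\begin{equation}
\pm W=r_P\big[\cos\alpha-\cos(\alpha-D)+D\sin\alpha\big]-\Phi,\label{eq:W}
\end{equation}
where $\Phi=\int_0^hD\,dh$. By Taylor's theorem the first term is at most $r_PD^2/2$ in modulus. Any term of $\Phi$ proportional to $h^2$ can be cancelled by the choice of $\kappa$. We bound the rest of $\Phi$ as a sum of three contributions.

The first is the design residual, the integral of Eq.~(\ref{eq:series}). With $t=s/n^2$, its leading term is $(P_5/80)Ft^6v^3$. Refocussing replaces $v^3$ by $v^3-0.9v+0.2$, whose rms value is $3/(10\sqrt7)$. For $k\ge7$, $P_k$ is the difference of two numbers in $[0,a^k]$, so $|P_k|\le a^k$. Moreover $\gamma_k/(k+1)\le5/896$, and the rms value of $v^j$ is at most $1/3$ for $j\ge4$. For every $s<1$ we obtain
\begin{align}
\Delta_0&\le Ft^6\left[\frac{0.43}{80}\,\frac{3}{10\sqrt7}+\frac{5}{3\cdot896}\,\frac{a^7t^2}{1-a^2t^2}\right]\nonumber\\
&\le2.5\times10^{-6}\,fs^6.\label{eq:D0}
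\end{align}
The same series shows that this refocussed term contributes less than $8\times10^{-5}s^5$ to $|D|$, and less than $3\times10^{-5}$ to $|\kappa|f$.

The other two contributions come from shifts of $\ln\rho$ in Eq.~(\ref{eq:D}), for which
\begin{equation}
\frac{\partial}{\partial\ln\rho}\int_0^h\as{\rho}\,dh=u-\rho,\qquad u=\sqrt{\rho^2-h^2}.\label{eq:shift}
\end{equation}
Put $q=\sqrt{\rho^2-h_m^2}$, $\bar u=(\rho+q)/2$ and $w=\rho-q$. Expanding the square shows that
\begin{equation}
u=\mathrm{const}-\frac{h^2}{\rho+q}-\frac{(u-\bar u)^2-w^2/12}{\rho+q}.\label{eq:split}
\end{equation}
Only the last term survives refocussing. It is even in $u-\bar u$, so the pupil weight $(u/\bar u)\,du/w$ may be replaced by $du/w$. The mean square of its numerator is then $w^4/180$. Its rms value $g$, and a bound $p$ on its derivative with respect to $h$, are
\begin{equation}
g=\frac{h_m^4}{6\sqrt5\,(\rho+q)^3},\qquad p=\frac{h_m^3}{q\,(\rho+q)^2}.\label{eq:g}
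\end{equation}
Both decrease with $\rho$. Integrating Eq.~(\ref{eq:shift}), a finite shift $x$ of $\ln\rho$ adds at most $|x|g$ to the rms error, $|x|p$ to $|D|$ and $2|x|/(\rho+q)$ to $|\kappa|$. Each is evaluated at the smallest $\rho$ reached.

Dispersion shifts by $\epsilon$ the five optical radii $n'f$, $n'nf$, $n'r_a$, $n'R$ and $n'r_b$, the fourth being counted twice. For $|\epsilon|\le0.0072$ and $s\le0.9$ we have the following lower bounds, in units of $f$:
\begin{equation*}
\begin{array}{c|ccccc}
\rho&1.806&3.28&5.44&8.22&9.14\\
q&1.56&3.15&5.36&8.17&9.09\\
\rho+q&3.37&6.43&10.8&16.3&18.2
\end{array}
\end{equation*}
Summing Eq.~(\ref{eq:g}) gives the second contribution,
\begin{equation}
\Delta_\epsilon\le2.34\times10^{-3}\,|\epsilon|\,fs^4.\label{eq:De}
\end{equation}
It adds at most $0.07|\epsilon|s^3$ to $|D|$ and $1.45|\epsilon|$ to $|\kappa|f$.

A radial displacement of the atom shifts only $r_P$. For $|\eta|\le4.6\times10^{-4}$ and $s\le0.7$ we have $q\ge0.713f$ and $\rho+q\ge1.712f$. The third contribution is thus
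\begin{equation}
\Delta_\eta\le0.0149\,|\eta|\,fs^4.\label{eq:Dh}
\end{equation}
It adds at most $0.48|\eta|s^3$ to $|D|$ and $1.17|\eta|$ to $|\kappa|f$.

Below we use either $\eta=0$ with $|\epsilon|\le0.0072$, or $|\eta|\le4.6\times10^{-4}$ with $|\epsilon|\le0.0012$. In both cases $|\kappa|f<0.0105$, so the nonlinear part of $\arcsin\kappa h$ changes $\Phi$ by less than $|\kappa|^3h_m^4/20<6\times10^{-8}fs^4$. Also $|D|<5.9\times10^{-4}s^3$, so the first term of Eq.~(\ref{eq:W}) is less than $1.8\times10^{-7}fs^6$. These two remainders total less than 1~nm for all the objectives considered below. The triangle inequality finally gives
\begin{equation}
\Delta\le\Delta_0+\Delta_\epsilon+\Delta_\eta+1~\mathrm{nm}.\label{eq:total}
\end{equation}

\section{Trapping and detection of a large array of atoms}\label{sec:atoms}
As an example of an isotropic material with $n\simeq1.82$ we take undoped YAG. With $\lambda$ in microns, its index is~\cite{Zelmon}
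\begin{equation}
n'^2=1+\frac{2.28200\,\lambda^2}{\lambda^2-0.01185}+\frac{3.27644\,\lambda^2}{\lambda^2-282.734}.
\end{equation}
At 700, 780, 850, 1100, 1350 and 1550~nm this gives $n'=1.82561$, $1.82216$, $1.81980$, $1.81397$, $1.80988$ and $1.80700$. The index decreases monotonically over this range, so these values bound $|\epsilon|$ on each interval.

Table~\ref{tab:perf} lists Eq.~(\ref{eq:total}) for three scaled copies of the collimating design. In every interval, the bound is below $\lambda/14$ taken at the shortest wavelength. All three objectives are therefore diffraction limited from 700 to 1550~nm. At the two wavelengths used for rubidium in Ref.~\cite{Sortais}, $\Delta<\lambda/32$.

\begin{table}
\caption{Three objectives with $n=1.82$ and the atoms on the sphere of radius $f$. Geometrical quantities are given for $n'=n$. The lower part gives upper bounds on $\Delta$, in nm, valid over the whole field.}\label{tab:perf}
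\begin{ruledtabular}
\begin{tabular}{lcccc}
N.A. & 0.7 & 0.8 & 0.9 &\\
\hline
$f$ (mm) & 20 & 12 & 7 &\\
Working distance (mm) & 16.4 & 9.8 & 5.7 &\\
Field (mm) & $\pm3$ & $\pm1.5$ & $\pm1$ &\\
Sag of the field ($\mu$m) & 226 & 94 & 72 &\\
$\psi_r$ (degrees) & 36.5 & 43.9 & 53.6 &\\
Side clearance (mm) & 5.7 & 1.7 & none &\\
$\Omega/4\pi$ & 0.14 & 0.20 & 0.28 &\\
\hline
Range (nm), bound on $|\epsilon|$ & & & & $\lambda/14$\\
780--850, 0.0012 & 21 & 23 & 24 & 55\\
700--1100, 0.0034 & 46 & 48 & 47 & 50\\
1100--1350, 0.0056 & 70 & 74 & 71 & 78\\
1350--1550, 0.0072 & 88 & 92 & 88 & 96\\
\end{tabular}
\end{ruledtabular}
\end{table}

The field is limited only by the extent of the caps. Partial sums of Eq.~(\ref{eq:theta}) show that the reflected ray leaves the rear shell at the angle $\psi_r$ from $CP$, crosses the sphere $r=f$ inwards at $\psi_c$, and enters the first front shell at $\pi-\psi_f$, where
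\begin{align}
\psi_r&=\as{f}-\as{nf}+2\big[\as{n^2f}-\as{nR}\big],\nonumber\\
\psi_c&=\psi_r+\as{f}-\as{nf},\\
\psi_f&=2\big[\as{nf}-\as{n^2f}+\as{nR}\big].\nonumber
\end{align}
All three increase with $h$, and $\psi_c+\psi_f=2\as{f}$. For a field $\pm f\sin\theta$, we cut the rear and front shells at the half-angles $\psi_r+\theta$ and $\psi_f+\theta$, evaluated at $h_m$. No ray is then vignetted provided that $\theta+\arcsin s<\pi/2$. The fields in the table have $\theta<9^\circ$ and satisfy this easily~\cite{stop}. The rim of the rear shell lies at the height $f[n\cos(\psi_r+\theta)-1]$ above the central atom. This is the clearance left for beams coming from the side.

For the first objective, the product of N.A. and field diameter is 4.2~mm. It is 0.025~mm in Ref.~\cite{Sortais} and 0.975~mm in Ref.~\cite{Manetsch}, so the number of resolution cells is larger by factors of $2.8\times10^4$ and 18 respectively. The collected solid angle $\Omega$ is also larger than in either. The Schmidt microscope of Ref.~\cite{Voigt} reaches 1.2~mm. We make no such claim against lithographic projection lenses, which are far more complex.

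Some experiments need a plane array. Take the first objective and the plane at the distance $fe^{-\eta_0}$ from $C$, with $\eta_0=4.6\times10^{-4}$. Its points satisfy $|\eta|\le\eta_0$ within a radius $f\sqrt{2\sinh2\eta_0}\ge2f\sqrt{\eta_0}>0.85$~mm. Equation~(\ref{eq:Dh}) gives $\Delta_\eta<33$~nm, and so $\Delta<54~\mathrm{nm}<\lambda/14$ from 780 to 850~nm. This plane field of diameter 1.7~mm at $\mathrm{N.A.}=0.7$ still exceeds that of Ref.~\cite{Manetsch}. Here $\kappa$ depends on the site, so the external optics must supply the corresponding field curvature.

Finally, we note three practical limitations. First, the trapping light crosses the sphere of the atoms once before it is focussed, and could interfere with the traps. Since $\arcsin x-\arcsin y\ge x-y$ for $x\ge y$, we have $\psi_c\ge1.26\,h/f$. All rays with $h>1.6\,\theta f$ have $\psi_c>2\theta$ and miss the array. The other rays fill 12\% of the pupil of the first objective and could be stopped. Alternatively, a coherence length well below the round trip to the mirror suppresses the interference and keeps the full pupil assumed in Table~\ref{tab:perf}.

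Second, the mirror blocks the axis. Cooling beams must pass through the objective or the side gap, or the atoms must be brought in already cold. At $\mathrm{N.A.}=0.9$ the atoms lie 1~mm inside the rim of the rear shell.

Third, the bounds apply to the ideal objective alone. Errors on the radii are covered by Eq.~(\ref{eq:g}): at $\mathrm{N.A.}=0.7$, an error of $1~\mu$m on the innermost surface costs about 4~nm. We have not analyzed centering errors, coating phases, or the homogeneity of the shells, the thickest of which measures 55~mm for $f=20$~mm. Nor have we designed the external relay, which for that objective must deliver 28~mm beams over $\pm8.6^\circ$.

\section{Conclusion}
We have shown that three concentric shells image a spherical field perfectly with magnification $n^4$. This magnification and the associated working distance are the largest possible for an exactly stigmatic concentric system with one mirror. Changing three radii gives an objective for collimated beams that is diffraction limited from 700 to 1550~nm, over a curved field of $\pm3$~mm at $\mathrm{N.A.}=0.7$. These are calculated figures, whereas the tweezer objectives we compare them with are working instruments, and a prototype is needed to learn how much of the gain survives fabrication. If it does, the field of the objective would accommodate several million traps at the $2.2~\mu$m spacing of Ref.~\cite{Sortais}.

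\begin{thebibliography}{99}
\bibitem{Sortais} Y.~R.~P. Sortais \textit{et al.}, Phys. Rev. A \textbf{75}, 013406 (2007); arXiv:quant-ph/0610071.
\bibitem{Lim} D. Lim \textit{et al.}, arXiv:2604.07205.
\bibitem{Robens} C. Robens \textit{et al.}, Opt. Lett. \textbf{42}, 1043 (2017).
\bibitem{Manetsch} H.~J. Manetsch \textit{et al.}, Nature \textbf{647}, 60 (2025); arXiv:2403.12021.
\bibitem{Wang} Y. Wang \textit{et al.}, arXiv:2606.02715.
\bibitem{Bouwers} A. Bouwers, \textit{Achievements in Optics} (Elsevier, Amsterdam, 1946). Meniscus correctors were found independently by Maksutov and by Gabor.
\bibitem{Wynne} C.~G. Wynne, Opt. Eng. \textbf{26}, 264300 (1987).
\bibitem{Stamenov} I. Stamenov, I.~P. Agurok, and J.~E. Ford, Appl. Opt. \textbf{51}, 7648 (2012).
\bibitem{Shu} G. Shu, N. Kurz, M.~R. Dietrich, and B.~B. Blinov, arXiv:0911.4958.
\bibitem{Roy} A. Roy, A.~B.~S. Jing, and M.~D. Barrett, arXiv:1207.6442.
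\bibitem{Voigt} F.~F. Voigt \textit{et al.}, Nat. Biotechnol. \textbf{42}, 65 (2024). This objective has $\mathrm{N.A.}=1.08$ in immersion and a field of 1.1~mm.
\bibitem{Shafer2018} D. Shafer, ``Dennis Gabor's catadioptric design and some variations,'' Opt. Eng. \textbf{57}, 101707 (2018).
\bibitem{Shafer2005} D. Shafer, ``Some odd and interesting monocentric designs,'' Proc. SPIE \textbf{5865} (2005).
\bibitem{priority} We also recall from Shafer's work an exactly aplanatic concentric system of magnification $n^2$, and we claim no credit for that idea. We could not consult the full texts of Refs.~\cite{Shafer2018,Shafer2005}, and cannot exclude that prescriptions close to ours appear there. We know of no earlier statement of Eq.~(\ref{eq:optimum}) or of the bounds of Sec.~\ref{sec:wave}.
\bibitem{BornWolf} M. Born and E. Wolf, \textit{Principles of Optics}, 7th ed. (Cambridge University Press, Cambridge, 1999).
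\bibitem{Tyc} T. Tyc \textit{et al.}, New J. Phys. \textbf{13}, 115004 (2011); arXiv:1107.2524.
\bibitem{Zelmon} D.~E. Zelmon, D.~L. Small, and R. Page, Appl. Opt. \textbf{37}, 4933 (1998).
\bibitem{stop} Each external beam is assumed circular and aimed at $C$. A plane stop imaged at $C$ transmits, for a collimated beam, an elliptical part of this pupil with relative area $\cos\theta$. This multiplies the bound on $\Delta$ by at most $(\cos\theta)^{-1/2}<1.01$.
\end{thebibliography}
\end{document}
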